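\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On strongly regular graphs with parameters $\left(v,\,\frac{v-1}2,\,\frac{v-5}4,\,\frac{v-1}4\right)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We construct conference graphs on $mu^4$ and $9mu^4$ vertices for $m=5,13,17$ and every odd $u$, and on $q^2(2q+3)$ vertices whenever $q\equiv7\pmod 8$ and $2q+3$ are prime powers. The smallest new parameters are $(833,\,416,\,207,\,208)$ and $(1053,\,526,\,262,\,263)$. The method is to cut a small conference graph into orthogonal pieces and to replace its edges by matrix blocks. For suitable blocks the larger graph can be cut in the same way, so the step can be repeated. No computer is needed.
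\end{abstract}

\section{Introduction}

A $k$-regular graph on $v$ vertices is strongly regular with parameters $(v,\,k,\,\lambda,\,\mu)$ if two vertices have $\lambda$ common neighbours when they are adjacent and $\mu$ when they are not. This paper is about conference graphs, for which the parameters are those in the title. If $A$ is the adjacency matrix of such a graph, then $S=J-I-2A$ is symmetric, has zero diagonal and $\pm1$ elsewhere, and satisfies
\begin{equation}\label{core}
  S^2=vI-J,\qquad SJ=0.
\end{equation}
We call any such matrix a \emph{core} of order $v$. Every core comes from a conference graph, and bordering it with ones gives a symmetric conference matrix of order $v+1$.

The order of a core must be a sum of two squares congruent to $1$ modulo $4$, and no other restriction is known, see \cite[\S8.2]{bvm} and Brouwer's tables \cite{brouwer}. The Paley graphs cover the prime powers. Belevitch and Turyn \cite{turyn71} obtained all powers of a known order, and the even powers of $h-1$ when there is a skew Hadamard matrix of order $h$. Mathon \cite{mathon} obtained $q^2(q+2)$, where $q\equiv3\pmod4$ is a prime power and $q+2$ is the order of a core. Seberry and Whiteman \cite{sw} obtained $5\cdot9^{2j+1}$, and Polhill \cite{polhill} the squares $u^4$ and $9u^4$ for odd $u$. Computer searches have settled $v=65$ (Gritsenko \cite{gritsenko}) and $v=85$ (Verma \cite{verma}). The survey \cite{survey}, current to 6 December 2026, lists four more orders found by search, namely $117$, $153$, $185$ and $405$. We prove the following.

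\begin{theorem}\label{thm1}
Let $m\in\{5,13,17\}$ and let $u$ be any odd positive integer. There are conference graphs on $mu^4$ and on $9mu^4$ vertices.
\end{theorem}

\begin{theorem}\label{thm2}
Let $q\equiv3\pmod4$ and $m=t(q+1)+1$ be prime powers. There is a conference graph on $mq^2$ vertices in each of the following cases:
\begin{enumerate}
\item[(a)] $t=2$ and $q\equiv7\pmod8$;
\item[(b)] there is a weighing matrix of order $s$ and weight $t$, $4s$ divides $q+1$, and $q$ exceeds a bound depending only on $s$ and $t$.
\end{enumerate}
For every $t\geqslant1$ one can take $s=2^{t-1}$ in (b).
\end{theorem}

Theorem~\ref{thm1} contains the family of Seberry and Whiteman, and gives $117$, $153$ and $405$ without a search. It yields at least $cx^{1/4}$ orders $v\leqslant x$ that are neither squares nor prime powers, where $c>0$ and $x$ is large. As far as we know, the only earlier families of such orders that were proved to be infinite grow exponentially. Theorem~\ref{thm2} extends Mathon's family, which is the case $t=1$. The orders $833=17\cdot7^2$, $1053=13\cdot3^4$ and $1377=17\cdot3^4$ are not among those known in \cite{survey}. The smallest open order, $145$, is not reached here.

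We write $I$ and $J$ for the identity and all-ones matrices and $\one$ for the all-ones vector. A weighing matrix of weight $t$ is a square matrix $H$ with entries $0,\pm1$ and $HH^T=tI$. The Paley core of order $m$ is $(\chi(x-y))_{x,y\in\F_m}$, where $\chi$ is the quadratic character and $\chi(0)=0$.

\section{Splittings and matrix blocks}

In Mathon's construction each vertex of a small conference graph becomes a block, and different edges at that vertex act on orthogonal subspaces of the block. We will let several edges share a subspace. The following definition records what this requires of the small graph.

Let $S$ be a core of order $m$ and let $e$ be even. An \emph{$e$-splitting} of $S$ is a symmetric block matrix $W=(W_{ij})_{0\leqslant i,j<e}$ such that the $m\times m$ blocks $W_{ij}$ have entries $0,\pm1$ and pairwise disjoint supports, and
\begin{equation}\label{split}
  \sum_{i,j}W_{ij}=S,\qquad (D+\sqrt e\,W)^2=mI,
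\end{equation}
where $D=\mathrm{diag}(I,-I,\ldots,I,-I)$. The splitting is \emph{bipartite} if $W_{ij}=0$ for $i\equiv j\pmod2$. In that case $DW=-WD$, and the second equation says $W^2=\frac{m-1}eI$.

It is convenient to assemble splittings from smaller parts. A \emph{piece} is a graph in which every node has a sign $\pm$ and a label, the label being one of the $m$ indices of $S$. Adjacent nodes have different labels $a,b$, and the edge between them has the sign $S_{ab}$. We require $(D'+\sqrt e\,W')^2=mI$, where $D'$ is the diagonal matrix of node signs and $W'$ is the signed adjacency matrix. A collection of pieces gives an $e$-splitting provided that
\begin{itemize}
\item every pair of distinct labels occurs on exactly one edge, and
\item every label occurs on $e/2$ positive and $e/2$ negative nodes.
\end{itemize}
To see this, number the nodes with a given label by $0,\ldots,e-1$, using the even numbers for the positive ones. A piece is \emph{bipartite} if every edge joins a positive node to a negative one. If $m=et+1$, the equation for such a piece says that the matrix of edge signs, with the positive nodes as rows and the negative nodes as columns, is a weighing matrix of weight $t$.

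For example, for $e=m-1$ a single edge is a bipartite piece. Orienting the complete graph as a regular tournament shows that every core of order $m>1$ has a bipartite $(m-1)$-splitting. In particular, the core of order $5$ has a $4$-splitting.

Now we describe the blocks that can be substituted into a splitting.

\begin{lemma}\label{lift}
Let $T$ be a core of order $n=w^2$, where $w\in\Z$, let $\Pi$ be a permutation matrix with $\Pi T=-T\Pi$, and let $X$ be a symmetric $\pm1$ matrix with $X\one=w\one$. Suppose that $V=\one^\perp\subset\R^n$ is the orthogonal direct sum of subspaces $V_0,\Pi V_0,\ldots,\Pi^{e-1}V_0$. Suppose also that $T$ and $X$ preserve $V_0$ and commute on it, that $X^2=enI$ on $V_0$, and that $X=0$ on $V\cap V_0^\perp$.

Let $W$ be an $e$-splitting of a core $S$ of order $m$. If $W$ is bipartite, or if $X=\sqrt e\,T$ on $V_0$, then
\begin{equation}\label{lifted}
  S'=I_m\otimes T+\sum_{i,j}W_{ij}\otimes\Pi^iX\Pi^{-j}
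\end{equation}
is a core of order $mn$.
\end{lemma}

\begin{proof}
The matrix $S'$ is symmetric. Its diagonal blocks equal $T$, and each other block is a single matrix $\pm\Pi^iX\Pi^{-j}$, so its entries are as required. On $\R^m\otimes\one$ it acts as $wS$. Hence $S'$ kills the all-ones vector, and $S'^2=mnI$ on the orthogonal complement of that vector in $\R^m\otimes\one$.

It remains to consider $\R^m\otimes V$. For $y\in V_0$ and $0\leqslant j,l<e$ we have $T\Pi^ly=(-1)^l\Pi^lTy$, while $\Pi^iX\Pi^{-j}$ sends $\Pi^ly$ to $\Pi^iXy$ if $l=j$ and to $0$ otherwise. Identify $\Pi^lV_0$ with $V_0$ by means of $\Pi^l$. Then $S'$ acts as $D\otimes T_0+W\otimes X_0$, where $T_0$ and $X_0$ are the restrictions to $V_0$. The square of this operator is
$$
  n(I+eW^2)\otimes I+(DW+WD)\otimes T_0X_0 .
$$
By assumption $DW+WD=0$ or $T_0X_0=\sqrt e\,nI$. In both cases the square equals $n(D+\sqrt e\,W)^2\otimes I=mnI$. So $S'$ satisfies (\ref{core}).
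\end{proof}

Our first example is Mathon's blocks \cite{mathon}, see also \cite{sw}. Let $q$ be an odd prime power and let $\eta$ be the quadratic character of $\F_{q^2}$. It equals $1$ on $\F_q^*$, so its sum over $\F_q$ is $q-1$. The other $q-1$ additive cosets of $\F_q$ are permuted transitively by $\F_q^*$, and the total sum is $0$, so the sum over each of them is $-1$. Therefore, if $h$ is a function on $\F_{q^2}$ that is constant on the cosets of $\F_q$,
\begin{equation}\label{lines}
  \sum_{y\in\F_{q^2}}\eta(y-x)h(y)=q\,h(x)-\frac1q\sum_{y\in\F_{q^2}}h(y).
\end{equation}

Now let $q\equiv3\pmod4$ and $e=q+1$. Take for $T$ the Paley core of order $q^2$, and for $\Pi$ the multiplication by a primitive element $\gamma$, so that $\Pi T=-T\Pi$. Let $V_0$ consist of the functions with zero sum that are constant on the cosets of $\F_q$. By (\ref{lines}), $T=qI$ on $V_0$. The spaces $\Pi^iV_0$, $0\leqslant i\leqslant q$, correspond to the $q+1$ parallel classes of lines of the affine plane $\F_{q^2}$. They are mutually orthogonal and have dimension $q-1$, so their sum is $V$.

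Let $\rho$ be the quadratic character of $\F_q$, modified by $\rho(0)=1$. The symmetric matrix $Y=(\rho(a+b))_{a,b\in\F_q}$ is Paley's Hadamard core: $Y\one=\one$ and $Y^2=(q+1)I-J$. Choose an $\F_q$-linear map $\ell:\F_{q^2}\to\F_q$ with kernel $\F_q$, and put $X_{xy}=\rho(\ell(x)+\ell(y))$. Then $X\one=q\one$, $X$ acts on $V_0$ as $qY$, and $X$ vanishes on $V\cap V_0^\perp$. So Lemma~\ref{lift} gives the following.

\begin{lemma}\label{plane}
Let $q\equiv3\pmod4$ be a prime power. If a core of order $m$ has a bipartite $(q+1)$-splitting, then there is a core of order $mq^2$.
\end{lemma}

For $m=q+2$ this is Mathon's theorem.

\section{Searching for bipartite splittings}

In this section we prove Theorem~\ref{thm2}. Put $e=q+1$, and let $S$ be the Paley core of order $m=et+1$. By Lemma~\ref{plane} it is enough to find a bipartite $e$-splitting of $S$.

We use Wilson's method for difference families \cite{wilson}. Let $r$ be an even number with $2r\mid m-1$, and let $C$ be the subgroup of index $r$ in $\F_m^*$. It contains $-1$ and consists of squares. The \emph{difference} of an edge with labels $a,b$ is $\pm(a-b)$.

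Suppose that we have some bipartite pieces with $r$ edges in all, whose differences lie in distinct cosets of $C$. Multiply their labels by representatives of $C/\{\pm1\}$. This preserves the signs and gives pieces with $(m-1)/2$ edges, on which every difference occurs once. Each node has degree $t$, so there are $(m-1)/(2t)=e/2$ nodes of each sign. The translates of these pieces by all elements of $\F_m$ therefore form a bipartite $e$-splitting. So only the initial $r$ edges have to be found.

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
Let $H$ be the weighing matrix and put $r=2st$. Then $2r\mid m-1$, because $4s\mid e$. We look for two pieces, with matrices $H$ and $-H$. Together they have $r/2$ positive and $r/2$ negative edges. Assign the cosets of $C$ to these edges bijectively, giving the cosets of squares to the positive edges.

Give distinct labels to the positive nodes. A negative node whose neighbours have labels $x_1,\ldots,x_t$ then needs a label $y$ with $y-x_i\in c_iC$ for all $i$, where $c_iC$ are the assigned cosets. If $\omega$ is a multiplicative character of order $r$, the number of such $y$ is
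$$
  r^{-t}\sum_{0\leqslant a_1,\ldots,a_t<r}\ \sum_{y\ne x_1,\ldots,x_t}
  \omega\Bigl(\prod_i\bigl((y-x_i)/c_i\bigr)^{a_i}\Bigr).
$$
The inner sum with all $a_i=0$ is $m-t$. Weil's bound \cite[Theorem~5.41]{ln} states that $|\sum_{y\in\F_m}\omega(g(y))|\leqslant(d-1)\sqrt m$ if the polynomial $g$ has $d$ distinct roots and is not a constant multiple of an $r$th power. So every other inner sum has absolute value at most $(t-1)\sqrt m+t$. Thus $y$ exists once $m$ is large in terms of $s$ and $t$.

Finally, the recursion $H_1=(1)$, $H_{t+1}=\left(\begin{smallmatrix}H_t&I\\-I&H_t^T\end{smallmatrix}\right)$ gives weighing matrices of order $2^{t-1}$ and weight $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Here $m=2q+3\equiv1\pmod{16}$, and we take $r=8$. A $4$-cycle is a bipartite piece exactly when it has an odd number of negative edges. A relation $a+b+c+d=0$ among nonzero elements gives a $4$-cycle with labels $0$, $a$, $a+b$, $a+b+c$. So we need two such relations, each with an odd number of non-squares, whose eight terms represent all the cosets of $C$.

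Let $C_h=g^hC$, $h\in\Z/8\Z$, for a primitive element $g$. It suffices to solve $a+b+c+d=0$ in $C_i\times C_j\times C_k\times C_l$ for $(i,j,k,l)=(0,1,2,4)$ and $(3,5,6,7)$. Put $f=(m-1)/8$ and $p_h=\sum_{x\in C_h}\psi(x)$, where $\psi$ is a nontrivial additive character. The $p_h$ are real, and Parseval's identity gives $\sum_hp_h^2=m-f=7f+1$. The number $N$ of solutions satisfies
$$
  mN=f^4+f\sum_hp_{h+i}\,p_{h+j}\,p_{h+k}\,p_{h+l}.
$$
Let $s_h=p_{h+i}^2+p_{h+j}^2+p_{h+k}^2+p_{h+l}^2$. The four indices are distinct, so $s_h\leqslant7f+1$, and $\sum_hs_h=4(7f+1)$. By the inequality of the means, the $h$th product is at most $s_h^2/16$ in absolute value. Hence
$$
  mN\geqslant f^4-\tfrac14f(7f+1)^2,
$$
which is positive for $f\geqslant13$. The cases that remain are $m=17$, $49$ and $97$.

For $m=17$ we have $C=\{\pm1\}$, and we use $1+2+4-7=0$ and $3+8-5-6=0$. The non-squares among these terms are $-7$, $3$, $-5$ and $-6$.

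For $m=49$ we have $C=\F_7^*$, so the cosets are the eight lines through the origin with the origin removed. Given four lines, take $x\ne0$ on a fifth. Write $x=a+b$ along the first two and $-x=c+d$ along the other two. All four terms are nonzero.

For $m=97$ take $g=5$, so that $C=\pm\{1,6,16,22,35,36\}$. We use $1+5-2-4=0$ and $10-20+3+7=0$. Since $2\equiv5^2\cdot35$, $3\equiv-5^6\cdot36$ and $7\equiv5^7\cdot22$, the terms lie in $C_0,C_1,C_2,C_4$ and in $C_3,C_5,C_6,C_7$ respectively.
\end{proof}

The case $q=7$ gives a strongly regular graph with parameters $(833,\,416,\,207,\,208)$.

\section{Searching for $4$-splittings}

For Theorem~\ref{thm1} we need $4$-splittings of cores of order $5$, $13$ and $17$. The order $5$ was dealt with in Section~2.

For the order $17$ we use circulant blocks and, as in \cite{gritsenko}, write them as polynomials. They lie in $\Z[x]/(x^{17}-1)$, and transposition becomes $x\mapsto x^{-1}$. Put
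$$
  M(x)=\begin{pmatrix}W_{01}&W_{03}\\W_{21}&W_{23}\end{pmatrix}
  =\begin{pmatrix}-x^5-x^6&-x^7+x^8\\x^{-4}-x^{-3}&x^{-2}+x^{-1}\end{pmatrix},
$$
let $W_{ji}=W_{ij}^T$, and let the remaining blocks be zero. The exponents and their negatives give each nonzero residue once. The squares modulo $17$ are $\pm1,\pm2,\pm4,\pm8$, so every coefficient is the quadratic character of its exponent. Thus $\sum W_{ij}$ is the Paley core.

The diagonal entries of $M(x)M(x^{-1})^T$ are $(2+x+x^{-1})+(2-x-x^{-1})=4$. The entry above the diagonal is
$$
  (-x^5-x^6)(x^4-x^3)+(-x^7+x^8)(x^2+x)=0 .
$$
So $M$ is a weighing matrix of weight $4$ and $W^2=4I$, which makes $W$ a bipartite $4$-splitting.

For the order $13$ we also use pieces that are not bipartite. Let $(a_1,a_2,a_3\mid b_1,b_2,b_3)$ denote the prism with a triangle of positive nodes labelled $a_i$, a triangle of negative nodes labelled $b_i$, and the edges $a_ib_i$. Suppose that the product of the edge signs is $-1$ on the first triangle and on each of the three quadrilaterals. After conjugation by a diagonal $\pm1$ matrix we then have
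$$
  D'+2W'=\begin{pmatrix}3I-2J&2I\\2I&2J-3I\end{pmatrix}
$$
with $3\times3$ blocks. The square of this matrix is $13I$, so the prism is a piece.

The squares modulo $13$ are $\pm1,\pm3,\pm4$. The following two prisms satisfy the sign conditions.
$$
\begin{array}{l|c|c|c}
 &a_1a_2,\ a_2a_3,\ a_3a_1&b_1b_2,\ b_2b_3,\ b_3b_1&a_1b_1,\ a_2b_2,\ a_3b_3\\\hline
P=(7,11,2\mid1,3,12)&+\ +\ -&-\ +\ -&-\ -\ +\\
Q=(2,1,10\mid6,11,12)&+\ +\ -&-\ +\ -&+\ +\ -
\end{array}
$$
Let $R$ be the bipartite piece with positive nodes $0,1,3,9$, negative nodes $0,2,6,5$, and the weighing matrix
$$
\begin{pmatrix}0&-1&-1&-1\\1&0&-1&1\\1&1&0&-1\\1&-1&1&0\end{pmatrix}.
$$
Multiplying all labels by a square turns a piece into a piece. We take the eight pieces
$$
  P,\ 3P,\ 9P,\quad Q,\ 3Q,\ 9Q,\quad R,\ 4R.
$$
This collection is invariant under multiplication by $3$, so it suffices to check the two conditions of Section~2 at the labels $0,1,2,4,8$. The table lists the nodes with each of these labels, with their signs and the labels of their neighbours.
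$$
\begin{array}{c|llll}
0&R^+\!:2,5,6&4R^+\!:7,8,11&R^-\!:1,3,9&4R^-\!:4,10,12\\
1&Q^+\!:2,10,11&R^+\!:0,5,6&P^-\!:3,7,12&9P^-\!:4,8,9\\
2&P^+\!:7,11,12&Q^+\!:1,6,10&9Q^-\!:4,5,8&R^-\!:0,3,9\\
4&3Q^+\!:3,6,10&4R^+\!:0,7,11&9P^-\!:1,5,9&9Q^-\!:2,8,12\\
8&3P^+\!:3,6,7&9P^+\!:1,5,11&9Q^-\!:2,4,9&4R^-\!:0,10,12
\end{array}
$$
Each row has two nodes of each sign and contains each of the other twelve labels once. Hence the Paley core of order $13$ has a $4$-splitting.

\section{Blocks of order $9$ and $q^4$}

A \emph{quadruple} of order $n=w^2$, $w\in\Z$, consists of a permutation matrix $\Pi$ and commuting symmetric matrices $U_i=\Pi^iU_0\Pi^{-i}$, $i\in\Z$, with entries $0,\pm1$. We require that $U_{i+4}=U_i$, that the supports of $U_0,\ldots,U_3$ partition the off-diagonal positions, and that
\begin{equation}\label{quad}
  (I+2U_i)^2=nI,\qquad(I+2U_i)\one=w\one .
\end{equation}

\begin{lemma}\label{exist}
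There are quadruples of order $9$ and of order $q^4$ for every odd prime power $q$.
\end{lemma}

The case $q^4$ is a version of the construction of Hadamard difference sets from spreads and sets of type Q, due to Xia \cite{xia}, Wilson and Xiang \cite{wx} and Chen \cite{chen}. We need one permutation that rotates all four matrices, so we give a full proof.

\begin{proof}
For $n=9$, let $\Pi$ be the multiplication by a primitive element $\gamma$ of $\F_9$. Let $E_i$ be the $0,1$ matrix of the relation $x-y\in\gamma^i\F_3$, and put $U_i=I-E_i$. These matrices commute, and $E_i^2=3E_i$. So $I+2U_i=3I-2E_i$ satisfies (\ref{quad}) with $w=-3$. The other conditions are clear.

For $n=q^4$, let $K=\F_{q^2}$ and let $\psi$ be a nontrivial additive character of $K$. By a line we mean a one-dimensional subspace of $K^2$. For $x,y\in K^2$ and a function $z$ on $K^2$ put
$$
  [x,y]=x_1y_2-x_2y_1,\qquad \hat z(y)=\sum_xz(x)\psi([x,y]).
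$$
The values of $\hat z$ are the eigenvalues of the matrix $(z(x-y))$, and all matrices of this form commute.

Choose $h:K\to\{\pm1\}$ that is constant on the cosets of $\F_q$ and equals $1$ on exactly $(q+1)/2$ of them, so that $\sum_ah(a)=q$. Define $\varepsilon$ on $K^2$ by
$$
  \varepsilon(\lambda a,\lambda)=\eta(\lambda)h(a),\qquad\varepsilon(\lambda,0)=\eta(\lambda)\qquad(a,\lambda\in K).
$$
Then $\varepsilon(\lambda x)=\eta(\lambda)\varepsilon(x)$, and $\varepsilon(x)=\pm1$ for $x\ne0$. As $\eta(-1)=1$, the Gauss sum $g=\sum_\lambda\eta(\lambda)\psi(\lambda)$ equals $\pm q$. Summing over each line gives
$$
  \hat\varepsilon(y)=g\Bigl(\sum_{a\in K}h(a)\,\eta(ay_2-y_1)+\eta(y_2)\Bigr).
$$
Hence $\hat\varepsilon(1,0)=gq$, and $\hat\varepsilon(a,1)=gq\,h(a)$ by (\ref{lines}). Also $\hat\varepsilon(\lambda y)=\eta(\lambda)\hat\varepsilon(y)$. So $\hat\varepsilon=c\,\varepsilon$, where $c=gq=\pm q^2$.

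Let $\theta$ be a non-square in $K$ and let $\sigma(x_1,x_2)=(\theta x_2,x_1)$. Then $\sigma^2x=\theta x$ and $[\sigma x,\sigma y]=-\theta[x,y]$. The function $\varepsilon'=\varepsilon\circ\sigma$ therefore satisfies $\varepsilon'\circ\sigma=-\varepsilon$ and
$$
  \widehat{\varepsilon'}(y)=\hat\varepsilon(-\theta^{-1}\sigma y)=-c\,\varepsilon'(y).
$$
Put $f=(\varepsilon+\varepsilon')/2$ and $f'=(\varepsilon-\varepsilon')/2$. Then $\hat f=cf'$ and $f\circ\sigma=-f'$. On each line exactly one of $f$, $f'$ is nonzero, and it takes the values $\pm1$ away from the origin. Let $\mathcal L$ be the set of lines on which $f$ is nonzero. The map $\sigma$ exchanges $\mathcal L$ with its complement, so $|\mathcal L|=(q^2+1)/2$, an odd number.

Choose signs $\beta_L$, $L\in\mathcal L$, with sum $1$, and put
$$
  b=\sum_{L\in\mathcal L}\beta_L1_L,\qquad z=b+f,
$$
where $1_L$ is the indicator function of $L$. Since $\widehat{1_L}=q^21_L$, we have $\hat z=q^2b+cf'$. This equals $\pm q^2$ everywhere, and $q^2$ at the origin. Moreover $z$ is even, $z(0)=1$, and the other values of $z$ are $0,\pm2$. Thus $(z(x-y))=I+2U_0$, where $U_0$ is symmetric, has entries $0,\pm1$ and zero diagonal, and satisfies (\ref{quad}) with $w=q^2$.

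Let $\Pi$ be the permutation matrix of $\sigma$. We have $z\circ\sigma^2=b-f$ and $z\circ\sigma^4=z$, so $U_{i+4}=U_i$. At a nonzero point of a line in $\mathcal L$ exactly one of $b+f$ and $b-f$ is nonzero, and on the other lines both vanish away from the origin. So the supports of $U_0$ and $U_2$ partition the positions with $x-y$ a nonzero point of a line in $\mathcal L$. Applying $\sigma$, we see that the supports of $U_1$ and $U_3$ partition the remaining off-diagonal positions.
\end{proof}

\section{Last step}

A quadruple provides blocks for Lemma~\ref{lift}. The important point is that the resulting core again has a splitting. The argument is modelled on Turyn's product of Williamson matrices \cite{turyn84} and on Polhill's product of partial difference sets \cite{polhill}.

\begin{lemma}\label{closure}
If a core of order $m$ has a $4$-splitting and there is a quadruple of order $n$, then some core of order $mn$ has a $4$-splitting.
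\end{lemma}

\begin{proof}
By (\ref{quad}), $w$ is odd and the matrices $Z_i=(I+2U_i)/w$ are commuting symmetric involutions that fix $\one$. So $V=\one^\perp$ has an orthogonal basis of common eigenvectors. Let $y\in V$ be a common eigenvector, with $Z_iy=\epsilon_iy$ and $\epsilon_i=\pm1$.

We first use Williamson's congruence argument. Write $U_0+U_1+U_2+U_3=J-I-2N$, where $N$ is an integer matrix. Then $y$ is an eigenvector of $N$ with a rational eigenvalue $\nu$, and $\nu$ must be an integer. We get
$$
  w(\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3)=4+2(-1-2\nu)\equiv2\pmod4 .
$$
So three of the $\epsilon_i$ have a common value $\epsilon$, and the fourth is $-\epsilon$. Since $Z_{i+1}\Pi=\Pi Z_i$, applying $\Pi$ to $y$ increases the exceptional index by $1$ modulo $4$. Let $V_0$ be spanned by the common eigenvectors whose exceptional index is $3$. Then $V$ is the orthogonal direct sum of $V_0$, $\Pi V_0$, $\Pi^2V_0$ and $\Pi^3V_0$.

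Now define
\begin{align*}
  A_i&=I+U_i+U_{i+2}=\tfrac w2(Z_i+Z_{i+2}),\\
  B_i&=U_i-U_{i+2}=\tfrac w2(Z_i-Z_{i+2}),\\
  T&=U_0-U_1+U_2-U_3=\tfrac w2(Z_0-Z_1+Z_2-Z_3),\\
  X&=A_0+B_1=\tfrac w2(Z_0+Z_1+Z_2-Z_3).
\end{align*}
We have $T\one=0$ and $Ty=\pm wy$ for every common eigenvector $y\in V$, so $T$ is a core. Clearly $\Pi T=-T\Pi$. The supports of $A_0$ and $B_1$ are complementary, so $X$ is a symmetric $\pm1$ matrix, and $X\one=w\one$. If the exceptional index of $y$ is $3$, then $Ty=w\epsilon y$ and $Xy=2w\epsilon y$. Otherwise $Xy=0$. So Lemma~\ref{lift} applies with $e=4$ and $X=2T$ on $V_0$. From the given splitting $W$ we obtain the core $S'$ of (\ref{lifted}).

It remains to split $S'$. Put $\Omega=D+2W$, so that $\Omega^2=mI$, and let $\Omega_{ij}$ be the blocks of $\Omega$. Define symmetric $4\times4$ block matrices $F$ and $G$ by
$$
  F_{ij}=\Omega_{ij}\otimes\Pi^iA_0\Pi^{-j},\qquad
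  G_{i+1,\,j+1}=\Omega_{ij}\otimes\Pi^iB_1\Pi^{-j}\qquad(0\leqslant i,j\leqslant3),
$$
where the block positions of $G$ are read modulo $4$. Multiplying out, we find that $F^2$ and $G^2$ are block diagonal, with $i$th blocks $mI\otimes A_i^2$ and $mI\otimes B_i^2$ respectively. Since $A_iB_i=0$ and $A_i^2+B_i^2=nI$, it follows that $F^2G^2=0$ and $F^2+G^2=mnI$. The matrices $F$ and $G$ are symmetric, so the first equality means that their images are orthogonal. Hence $FG=GF=0$ and
$$
  (F+G)^2=mnI.
$$

The summand $D$ of $\Omega$ contributes to the $i$th diagonal block of $F+G$ the matrix
$$
  (-1)^iI\otimes(A_i-B_i)=(-1)^iI\otimes(I+2U_{i+2}).
$$
Therefore $F+G=\mathrm{diag}(I,-I,I,-I)+2W'$, where $W'$ is made up of the following terms, for $0\leqslant i,j\leqslant3$:
$$
\begin{array}{ll}
  (-1)^iI\otimes U_{i+2}&\text{in block }(i,i),\\
  W_{ij}\otimes\Pi^iA_0\Pi^{-j}&\text{in block }(i,j),\\
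  W_{ij}\otimes\Pi^iB_1\Pi^{-j}&\text{in block }(i+1,j+1).
\end{array}
$$
As matrices of order $mn$, all these terms have entries $0,\pm1$ and pairwise disjoint supports. Indeed, the $W_{ij}$ have disjoint supports and zero diagonals, the $U_i$ have disjoint supports, and so do $A_0$ and $B_1$. The sum of all the terms is $S'$. So $W'$ is a $4$-splitting of $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Start from the $4$-splitting of order $5$, $13$ or $17$. Write $u$ as a product of primes $p$, with repetitions. For each factor apply Lemma~\ref{closure} with the quadruple of order $p^4$ from Lemma~\ref{exist}. This gives a core of order $mu^4$ with a $4$-splitting. One more application, with the quadruple of order $9$, gives the order $9mu^4$.
\end{proof}

In particular there are strongly regular graphs with parameters $(1053,\,526,\,262,\,263)$ and $(1377,\,688,\,343,\,344)$. Starting instead from the zero matrix of order $1$ recovers Polhill's orders $u^4$ and $9u^4$.

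If $C$ is the conference matrix obtained by bordering a core of order $v$, Paley's formula
$$
  C\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}+I\otimes\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}
$$
gives a symmetric Hadamard matrix of order $2(v+1)$. For $v=1053$ the order is $2108=4\cdot17\cdot31$, which is listed as open in \cite[Table~5]{survey}.

These results fall well short of existence for every admissible $v$. Lemma~\ref{lift} only multiplies an order by a square, so it cannot reach a squarefree order such as $145$. Theorem~\ref{thm2} requires two prime powers at once, and we cannot prove that it gives infinitely many orders. Any further core with a $4$-splitting would add its order to the list in Theorem~\ref{thm1}. We do not know whether Gritsenko's graph on $65$ vertices has one.

\end{document}
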